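\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\unsat}{\mathrm{unsat}}
\newcommand{\vol}{\mathrm{vol}}
\title{\Large\bf Which factor graphs make SAT hard?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factor graph of a $k$CNF formula records which variables share a clause, and omits their polarities. Feige and Jozeph called a factor graph universal if satisfiability stays hard when the graph is fixed in advance and only the polarities vary. They constructed such graphs, asked what universal graphs look like, and suggested that almost any factor graph should be hard. We prove that every sufficiently good expander of large enough constant density is universal. For 3SAT, any expansion factor above~1 suffices. In particular, almost every factor graph with $n$ variables and $\Delta n$ clauses, for a large constant $\Delta$, encodes every formula of size $cn/\log n$ by its polarities alone. Assuming the nonuniform exponential time hypothesis, we determine the complexity of $k$SAT on random factor graphs at all larger densities, up to logarithmic factors in the exponent. Under the same hypothesis, max-$k$SAT on random factor graphs of constant density cannot be approximated within $1-c/\log\log n$. Hardness for a constant gap remains open.
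\end{abstract}

\section{Introduction}

A hardness reduction for SAT normally controls both the variables that appear in each clause and their polarities. We study what remains when it controls only the polarities. The factor graph is given to the reduction, either at random or as an arbitrary expander, and the algorithm may preprocess it for unlimited time. We show that the problem is still NP-hard. This has two consequences of wider interest. First, expansion is the usual source of lower bounds against restricted classes of algorithms, and here it gives conditional lower bounds against all algorithms. Second, we obtain worst case hardness on the same factor graphs that underlie the conjectured average case hardness of random 3SAT.

\subsection{Universal factor graphs}

Fix $k\ge 3$. A \emph{factor graph} $H$ is a $k$-uniform hypergraph without repeated edges, whose $n$ vertices are called variables. A \emph{signing} of $H$ turns every edge into a clause by giving a polarity to each of its variables. Equivalently, it forbids one of the $2^k$ assignments to each edge.

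Feige and Jozeph~\cite{FJ12} asked whether one factor graph per input size can carry all the difficulty of SAT. We use the following quantitative form of their notion.

\begin{definition}
The graphs of a class are \emph{$t$-universal} (where $t$ may depend on the graph) if there is a deterministic polynomial time algorithm with the following property. Given a graph $H$ of the class, a polynomially long \emph{key} that depends only on $H$, and a 3CNF formula $\varphi$ with at most $t$ clauses, it outputs a signing of $H$ that is satisfiable if and only if $\varphi$ is.
\end{definition}

An algorithm that preprocesses $H$ is modeled by a circuit that depends on $H$ and reads the signing. If $t=n^{\Omega(1)}$, polynomial size circuits of this kind imply NP $\subseteq$ P/poly. By \emph{ETH} we mean the nonuniform exponential time hypothesis in its sparse form~\cite{IPZ01}: for all large $t$, 3SAT with $t$ clauses requires circuits of size $2^{\Omega(t)}$.

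Feige and Jozeph used sorting networks to construct $t$-universal graphs of size $O(t\log^2 t)$. They also constructed graphs that are universal for approximating max-3SAT, and Austrin, Brown-Cohen and H{\aa}stad~\cite{ABH21} reached the optimal ratio $7/8$. All these graphs are designed for the purpose. Feige and Jozeph asked what universal factor graphs look like. They also observed that the apparent difficulty of approximating random 3CNF formulas suggests, without proving, that almost any factor graph would do.

\subsection{Random and expanding factor graphs}

In the distribution $H_k(n,\Delta)$, every set of $k$ variables is an edge independently with probability $p=\Delta n/\binom nk$. An adversary who sees $H\sim H_k(n,\Delta)$ then chooses the signing.

For exact satisfiability we need only one property of these graphs, apart from their density. Let $e_2(S)$ be the number of edges with at least two variables in the set $S$.

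\begin{definition}
Let $a\ge1$, and let $2\le r\le n$ be an integer. A factor graph is \emph{$(r,a)$-sparse} if $e_2(S)\le a|S|$ for every set $S$ of at most $r$ variables.
\end{definition}

This is a consequence of expansion. Let $0<\eps\le1$, and suppose that every $s\le s_0$ edges cover at least $(k-2+\eps)s$ variables. Any $s$ edges counted by $e_2(S)$ cover at most $|S|+(k-2)s$ variables. Hence the graph is $(\lfloor\eps(s_0-1)\rfloor,1/\eps)$-sparse. For $k=3$ the required expansion factor is only $1+\eps$.

\subsection{Our results}

Our first theorem involves no randomness and no assumption on degrees.

\begin{theorem}\label{thm:exp}
For every $k\ge3$ and $a\ge1$ there are $C,c>0$ such that the $(r,a)$-sparse factor graphs with $n$ variables and at least $Cn$ edges are $t$-universal for
\[ t=\frac{c\,r}{\log n\cdot\log^2(2n/r)}. \]
A key can be found in randomized polynomial time, with probability $1-O(1/n)$.
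\end{theorem}

For random graphs, this leads to bounds that match under ETH, up to logarithmic factors in the exponent.

\begin{theorem}\label{thm:rand}
For every $k\ge3$ there is a constant $\Delta_0$ with the following property. Let $\Delta=\Delta(n)\ge\Delta_0$, and suppose that $\nu=n/\Delta^{1/(k-1)}$ tends to infinity. Then almost surely $H\sim H_k(n,\Delta)$ is $\Omega(\nu/\log\nu)$-universal. Almost surely, satisfiability of all signings of $H$ can also be decided in time $2^{O(\nu\log^{3/2}n)}$.
\end{theorem}

Thus $k$SAT is NP-hard on almost every factor graph, from $\Delta_0 n$ clauses all the way to $n^{k-\eps}$ clauses.

Next we consider approximation. Let $\unsat(\varphi)$ be the smallest fraction of clauses of $\varphi$ that an assignment violates. In a \emph{3CNF-5} formula, every clause has three distinct variables and every variable occurs five times.

\begin{theorem}\label{thm:gap}
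For every $k\ge3$, $0<\delta<1$ and sufficiently large constant $\Delta$, there are $c>0$ and a randomized polynomial time algorithm as follows. Given $H\sim H_k(n,\Delta)$ and a 3CNF-5 formula $\varphi$ with $t\le\sqrt n$ clauses, it outputs a signing $\psi$ of $H$. With probability $1-o(1)$, uniformly in $\varphi$:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then so is $\psi$;
\item if $\unsat(\varphi)\ge\delta$, then $\unsat(\psi)\ge c/\log t$.
\end{enumerate}
\end{theorem}

The loss depends on the size of $\varphi$, and not on the size of $H$. Say that \emph{gap $\eps$ is easy} if there are a constant $\gamma>0$ and a polynomial size bound such that, for all large $n$, with probability at least $\gamma$ over $H$, some circuit of that size separates the satisfiable signings of $H$ from those with $\unsat\ge\eps$.

\begin{corollary}\label{cor:gap}
For every $k\ge3$ and sufficiently large constant $\Delta$ there is $c>0$ such that gap $c/\log n$ is not easy unless NP $\subseteq$ P/poly, and gap $c/\log\log n$ is not easy unless ETH fails.
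\end{corollary}

These results confirm the suggestion of~\cite{FJ12} for satisfiability, against both polynomial and subexponential time. For approximation they fall short of it: we do not obtain a constant gap, let alone the ratio $7/8$.

\subsection{Related work}

Castellana and Zdeborov\'a~\cite{CZ11} and Bardoscia, Nagaj and Scardicchio~\cite{BNS14} studied when a random factor graph has an unsatisfiable signing. For random factor graphs with adversarial polarities, d'Orsi and Trevisan~\cite{DT23} gave a polynomial time approximation scheme at about $n^{k/2}$ clauses. Anderson, Manohar and Xu~\cite{AMX26} recently extended it to a tradeoff between density and running time. Theorem~\ref{thm:rand} shows that such algorithms cannot be made exact in polynomial time, even far above $n^{k/2}$. At constant density, hardness in this model follows directly from Feige's average case hypothesis~\cite{Fei02}. We know of no earlier hardness result in it from a worst case assumption.

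Expansion implies lower bounds for resolution~\cite{BW01} and for stronger proof systems. Alekhnovich~\cite{Ale03} suggested that it also makes noisy XOR hard on average. B{\l}asiok, Lou, Rosen and Sudan~\cite{BLRS26} refuted a general form of that conjecture, using constraints of polylogarithmic arity. Theorem~\ref{thm:exp} proves a statement of this type for $k$SAT with worst case polarities. Lower bounds for every graph of large treewidth are known when the reduction may choose arbitrary constraints over a large domain~\cite{Mar10}. A signing has no such freedom.

Our proofs use several known ideas. David and Feige~\cite{DF16} and Feige and Grinberg~\cite{FG20} proved hardness in adversarial planting models by finding a very sparse hard instance inside a random graph. Their host graphs have polynomial degree, and the instance has size $n^{\eps}$. We also hide a subdivided instance, but we find it by growing balls, as in algorithms for minors and for expanding subgraphs~\cite{PRS94,Kri18,KN21}. That planted formulas have a frozen core is familiar from the random case~\cite{Fla03}. Replacing variables by copies and sampling the clauses is a device of Trevisan~\cite{Tre01}. The algorithm in Theorem~\ref{thm:rand} is the one given for complete instances in~\cite{ALS25,ALMS25}.

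\section{Overview of the proofs}

We outline the proofs of Theorems~\ref{thm:exp} and~\ref{thm:gap}, which are given in full in the appendices. Theorem~\ref{thm:rand} and Corollary~\ref{cor:gap} are proved here.

\emph{Almost surely} means with probability $1-o(1)$, and $\log$ has base~2. We write $H[S]$ for the hypergraph of edges contained in $S$. A clause is \emph{positive} if none of its variables is negated.

\subsection{Drawing a formula in an expander}

On an expander, every small set of clauses is satisfiable whatever the signing, so there are no small unsatisfiable gadgets to start from. We therefore begin with a global construction. We take a random half of the variables, and sign its edges at random, subject to being satisfied by the all-true assignment. This forces a large set $F$ of variables to be true.

In the other half, let $U$ consist of the variables $u$ that lie in an edge whose remaining variables are in $F$. The signing of this edge lets us decide, separately for each $u$, whether to \emph{pin} $u$ to true or to leave it free. Appendix~\ref{app:pin} shows that $H[U]$ is still dense.

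Pinning all but two variables of an edge of $H[U]$ turns it into an implication. Pinning all but three turns it into a 3-clause. So we represent every variable of $\varphi$ by a connected set, and every clause by an edge that meets the appropriate sets. The remaining edges cannot be deleted, and each needs a polarity that does no harm.

We build this representation greedily in Appendix~\ref{app:draw}. Two things can go wrong. First, an earlier piece may become surrounded. We then abandon it and build it again, and sparsity shows that this happens to at most half of the clause gadgets. Second, two pieces may be far apart. We then find a small separator, split the graph, and restart. A split loses the edges that cross it through the part already built, and with unbounded degrees a single variable can lie in many such edges. A second use of sparsity bounds the loss over all splits by $O(n)$.

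\subsection{Passing to random graphs of any density}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\Delta_0=2C$, where $C$ is the constant of Theorem~\ref{thm:exp} for $a=2$. Let $H'$ be induced on the first $n'=\lceil\nu\Delta_0^{1/(k-1)}\rceil\le n$ variables. Almost surely it has $(1+o(1))\Delta_0n'$ edges. For a set $S$ of $s$ variables of $H'$, the expectation of $e_2(S)$ in $H'$ is at most $k^2\Delta_0s^2/n'$. The probability that some such set has $e_2(S)\ge2s$ is therefore at most
\[ \Big(\frac{en'}s\Big)^s\Big(\frac{ek^2\Delta_0s}{2n'}\Big)^{2s}\le\Big(\frac{6k^4\Delta_0^2s}{n'}\Big)^s. \]
The sum over $1\le s\le r=\lfloor n'/(12k^4\Delta_0^2)\rfloor$ is $o(1)$. So $H'$ is almost surely $(r,2)$-sparse, and hence $\Omega(n'/\log n')$-universal. Make all edges outside $H'$ positive. Setting the other variables to true satisfies them.

For the algorithm, let $s=\lceil C'\nu(\ln n)^{1/(k-1)}\rceil$ for a large constant $C'$. As $p\ge\nu^{1-k}$, the expected number of sets of $s$ variables that contain no edge is at most
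\[ \exp\big(s\ln n-k^{-k}s(s/\nu)^{k-1}\big)=o(1). \]
For $i=1,\dots,n$, list the assignments to the first $i$ variables that satisfy all clauses on these variables, by extending the previous list. No list shatters a set that contains an edge. By the Sauer--Shelah lemma, every list has size at most $(n+1)^s$. This gives the stated running time.
\end{proof}

\subsection{Preserving a gap}

The paths in the construction above have logarithmic length, and one violated clause breaks a path. To do better we use $\Theta(n/\log t)$ paths of length $O(\log t)$. Every variable of $\varphi$ gets many representatives, and every clause gets many copies. A copy of a clause may be wired to \emph{any} representative of each of its variables. Short paths now exist, because we connect two sets of size about $n/(t\log t)$ rather than two points.

We never force the representatives of a variable to agree. Instead, the symmetry of the random graph makes the wiring a uniformly random matching. The copies of a clause then sample the representatives fairly, for all assignments at once. The details are in Appendix~\ref{app:gap}.

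\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We use the following form of the PCP theorem~\cite{Fei98}. For some $\delta>0$, a polynomial time reduction maps satisfiable 3CNF formulas to satisfiable 3CNF-5 formulas, and unsatisfiable ones to 3CNF-5 formulas with $\unsat\ge\delta$.

Starting with $s$ clauses, we get $t\le s^{O(1)}$ clauses. Apply Theorem~\ref{thm:gap} with $n$ a large polynomial in $s$ for the first statement. For the second, take $n=2^{\lceil\sqrt s\rceil}$, so that $\log t=O(\log\log n)$.

If the gap is easy, draw $H$ conditioned on having a separating circuit. The reduction followed by this circuit errs with probability $o(1)/\gamma$ on each formula. The majority of $s^{O(1)}$ independent copies is thus correct on all $2^{O(s\log s)}$ formulas, for some choice of graphs and coins. Fixing this choice gives circuits for 3SAT of size $s^{O(1)}$ in the first case, and of size $2^{O(\sqrt s)}$ in the second.
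\end{proof}

\section{Additional results}

For $k=3$, the expansion factor $1+\eps$ cannot be replaced by $1-\eps$, unless NP $\subseteq$ P/poly. Take a random graph of any constant average degree. It is standard that almost surely every $s\le\rho n$ of its edges cover at least $(1-\eps)s$ vertices, for some constant $\rho>0$. Add one common variable to all edges. Every signing of the resulting factor graph is decided by two calls to 2SAT.

Some lower bound on the density is also needed. If every set of edges covers at least as many variables, then every signing is satisfiable by Hall's theorem~\cite{Tov84}. We have not optimized our constants.

Large girth can replace expansion. A multigraph on $S$ with more than $2|S|$ edges has a cycle of length $O(\log|S|)$. So if the incidence graph of $H$ has girth $\Omega(\log n)$, then $H$ is $(n^{\Omega(1)},2)$-sparse. With $Cn$ edges it is $n^{\Omega(1)}$-universal.

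Since keys can be found efficiently, there are uniform consequences too. Let $\Delta$ be a large constant. Suppose that, for a constant fraction of the graphs $H$, a polynomial time algorithm finds a satisfying assignment to every satisfiable signing. Then NP $=$ RP: sample $H$, run the reduction and the algorithm, read off an assignment to $\varphi$, and verify it.

The main open question is whether a constant gap is hard on random factor graphs under a worst case assumption. Our reduction loses the length of its wires. In a random graph of constant degree, this length is of order $\log t$ for typical sets of measure $1/t$. A constant gap thus seems to need a different encoding.

\appendix

\section{Freezing and pinning variables}\label{app:pin}

The first lemma holds for every factor graph.

\begin{lemma}\label{lem:freeze}
There are a constant $C_1=C_1(k)$ and a randomized algorithm, running in time polynomial in $n$, as follows. Given a factor graph on at most $n$ variables, it outputs a set $F$ of variables and a signing satisfied by the all-true assignment. With probability $1-O(1/n)$:
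\begin{enumerate}
\item at most $C_1n$ edges are not contained in $F$;
\item for every $j$, an assignment that sets $j$ variables of $F$ to false violates at least $j$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=2^{-k-4}$, and choose a constant $d_0\ge1$ with $(k/d_0)\ln(ed_0)\le\theta$. Repeatedly delete variables of degree less than $d_0$, with their edges. At most $d_0n$ edges are deleted, and we make them positive. From now on we work in the remaining hypergraph. For each edge independently, forbid a uniformly random assignment other than all-true.

Call a nonempty set $S$ \emph{connected} if it is connected under the relation of sharing an edge. Let $\tau(S)$ be the number of edges that meet $S$, so that $|S|\le k\tau(S)/d_0$. A connected set $S$ is \emph{weak} if the assignment that is false exactly on $S$ violates fewer than $|S|$ clauses. The number of violated clauses is binomial, with mean at least $2^{-k}\tau(S)\ge2|S|$. By the Chernoff bound, $S$ is weak with probability at most $e^{-2\theta\tau(S)}$.

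We count the connected sets $S\ni v$ with $\tau(S)=\tau$. Explore $S$ from $v$. At each step, take the first unscanned edge that contains a discovered variable, and write $k$ bits that mark its undiscovered members of $S$. The resulting string determines $S$. It has length $k\tau$ and at most $k\tau/d_0$ ones. So there are at most $(ed_0)^{k\tau/d_0}\le e^{\theta\tau}$ such sets, and they can be listed in time $e^{\theta\tau}n^{O(1)}$. It follows that
\begin{equation}\label{eq:weak}
\Pr[\,v\text{ lies in a weak set }S\text{ with }\tau(S)\ge\tau_0\,]\le\frac2\theta e^{-\theta\tau_0}.
\end{equation}

List the weak sets with $\tau(S)\le3\ln n/\theta$, and let $F$ consist of the undeleted variables that lie in none of them. A set containing $v$ has $\tau(S)\ge\deg v$. By~\eqref{eq:weak}, the expected number of undeleted edges not contained in $F$ is at most
\[ \sum_v\deg v\cdot\frac2\theta e^{-\theta\deg v}\le\frac{2n}{\theta^2}. \]
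Repeat the signing, at most $n$ times, until this number is at most $4n/\theta^2$. By Markov's inequality this gives item~1, except with probability $2^{-n}$.

By~\eqref{eq:weak}, with probability $1-O(1/n)$ no trial has a weak set beyond those listed. Given an assignment, split its false variables into connected components. No edge meets two components, and a component that meets $F$ is not weak. Summing over these components proves item~2.
\end{proof}

\begin{lemma}\label{lem:pin}
For every $k,a,C_2$ there is $C$ such that the following holds. Given an $(r,a)$-sparse $H$ with $m\ge Cn$ edges, a randomized polynomial time algorithm finds, with probability $1-O(1/n)$, disjoint sets $F_0,U$, a set $F\subseteq F_0$ and a signing of $H[F_0]$ such that:
\begin{enumerate}
\item the all-true assignment satisfies the signing, and every satisfying assignment is true on $F$;
\item every $u\in U$ lies in an edge $e_u$ whose other variables are in $F$;
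\item $H[U]$ has more than $C_2n$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put every variable in $F_0$ independently with probability $1/2$. Let $g(v)$ be the number of edges through $v$ whose other variables are all in $F_0$. Its mean is $2^{1-k}\deg v$. By sparsity, two variables share at most $2a$ edges, so its variance is at most $2ak\deg v$.

Call $v$ \emph{poor} if $g(v)<2^{-k}\deg v$, and let $\Pi$ be the sum of the degrees of the poor variables. Chebyshev's inequality gives $\mathbb E\Pi\le2ak4^kn$. Let $\Sigma$ be the number of edges disjoint from $F_0$, minus $(2^k+1)\Pi$. For large $C$ we have $\mathbb E\Sigma\ge2^{-k-1}m$. As $\Sigma\le m$, we have $\Sigma\ge2^{-k-2}m$ with probability at least $2^{-k-2}$. Resample $F_0$, at most $n$ times, until this holds.

Apply Lemma~\ref{lem:freeze} to $H[F_0]$. Let $U$ consist of all variables outside $F_0$ that satisfy item~2, and let $U'$ consist of the other variables outside $F_0$. Write $\vol(S)$ for the sum of the degrees in $S$. For every $S$ we have $\vol(S)\le2^k\sum_{v\in S}g(v)+\Pi$.

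For $v\in F_0\setminus F$, the edges counted by $g(v)$ are contained in $F_0$ but not in $F$. Hence $\vol(F_0\setminus F)\le2^kkC_1n+\Pi$. For $v\in U'$, the edges counted by $g(v)$ meet $F_0\setminus F$, and each is counted for only one $v$. Hence
\[ \vol(U')\le2^k\vol(F_0\setminus F)+\Pi\le4^kkC_1n+(2^k+1)\Pi. \]
So $H[U]$ has at least $\Sigma-4^kkC_1n$ edges. This exceeds $C_2n$ for large $C$.
\end{proof}

\section{Drawing the formula}\label{app:draw}

A formula is \emph{normal} if every clause has at most three literals, on distinct variables, and every variable occurs at most three times and is negated at most once. A 3CNF formula with $s$ clauses has an equisatisfiable normal form with at most $4s$ clauses. To get it, give each occurrence its own variable, tie the copies of each variable by a cycle of implications, and flip every variable that is negated twice.

\begin{definition}\label{def:draw}
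A \emph{drawing} of a normal formula $\varphi$ in a factor graph assigns disjoint sets $X_x$ (\emph{clouds}) to the variables $x$ of $\varphi$, and distinct edges (\emph{junctions}) to its clauses. With $X=\bigcup_xX_x$, we require:
\begin{enumerate}
\item The intersection of $X$ with the junction of a clause consists of one variable (a \emph{terminal}) from the cloud of each variable of that clause.
\item Every cloud is connected by \emph{links}. These are edges that meet $X$ in exactly two variables, both in that cloud.
\item Every edge contained in $X$, other than a junction, has two variables in the same cloud.
\end{enumerate}
\end{definition}

Throughout this appendix, let
\[ d=20a^2k^3,\qquad h=\lceil2\log(2n/r)\rceil,\qquad L=\lceil2\log n\rceil+8h^2+3. \]
Let $J$ be an $(r,a)$-sparse factor graph on at most $n$ variables, and let $\varphi$ be a normal formula with $t$ clauses, where
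\begin{equation}\label{eq:t}
1\le t\le\frac r{144k^2ahL}.
\end{equation}

\subsection{Finding a drawing or a separator}

\begin{lemma}\label{lem:attempt}
Suppose that $K\ne\emptyset$ and $J[K]$ has minimum degree at least $2d$. In deterministic polynomial time one can find either a drawing of $\varphi$ in $J[K]$, or subsets $A\subseteq A^+$ and $Y$ of $K$, with $A^+\cap Y=\emptyset$, such that
\[ r<|A|\le\frac{|K|}2,\qquad|A^+\setminus A|\le\frac{|A|}{4h},\qquad|Y|\le\frac r{4h}, \]
and every edge of $J[K]$ that meets $A$ is contained in $A^+$ or meets $Y$.
\end{lemma}

\begin{proof}
All edges in this proof are edges of $J[K]$. Since $e_2(K)\ge2d|K|/k>a|K|$, we have $|K|>r$.

We build junctions and paths. Every junction has three terminals. Every terminal lies in its own \emph{arm}, which is a set of $L$ variables connected by links. A \emph{path} consists of at most $L$ further variables, and joins two arms by links. Let $Z$ be the union of all arms and paths ever built, including those later abandoned. We maintain the following invariant.
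\begin{quote}
(I) Every junction built meets $Z$ in exactly its terminals, and every link built meets $Z$ in exactly its two ends. Every edge contained in $Z$ is a junction or has two variables on the same path.
\end{quote}
We will also maintain $|Z|\le18Lt$.

\medskip\noindent\emph{Live variables.}
Let $\bar Z$ be the union of $Z$ and all edges with at least two variables in $Z$. Sparsity gives $|\bar Z|\le ka|Z|$. Start with $Y=\bar Z$, and repeatedly add to $Y$ any variable that lies in more than $2ak$ edges that meet $Y$. The final set $Y$ does not depend on the order, and it grows with $Z$.

If $Z\neq\emptyset$, fewer than $|\bar Z|$ variables are added. Otherwise, $\bar Z$ and the first $|\bar Z|$ added variables would form a set of size $2|\bar Z|\le r$ with $e_2>2a|\bar Z|$. Thus, by~\eqref{eq:t},
\begin{equation}\label{eq:Y}
|Y|\le2ka|Z|\le\frac r{4h}.
\end{equation}
A variable is \emph{live} if it is in $K\setminus Y$, and an edge is live if all its variables are. Live variables exist, and each lies in at least $2d-2ak\ge d$ live edges. No junction or link built so far contains a live variable.

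\medskip\noindent\emph{Building a junction.}
During this step, $Z$ and the word live refer to the situation at its start. Two live variables are \emph{partners} if some edge contains both and meets $Z$. A live variable has at most $2ak^2$ partners, and shares at most $2a$ edges with each. If there are $\ell$ live variables, then at most $4a^2k^2\ell$ edges contain a pair of partners, while at least $d\ell/k$ edges are live.

Choose a live edge with no pair of partners as the junction, and three of its variables as terminals. Consider an edge that contains a terminal and consists only of terminals and variables of $Z$. It has at most one variable in $Z$, because terminals are live. It cannot have exactly one, because two terminals would then be partners. So it is the junction itself, and (I) is preserved.

Now grow the three arms from the terminals, always extending a smallest one. Let $s$ be its size and $T$ the union of the three arms, so that $|T|\le5s$. Let $T^*$ consist of $T$, the partners of its variables, and all variables of edges with at least two variables in $T$. Then $|T^*|\le3ak^2|T|$, which is at most $r$ by~\eqref{eq:t}. Hence
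\[ e_2(T^*)\le15a^2k^2s<ds/k. \]
So some live edge meets the smallest arm and has only one variable in $T^*$. Make it a link, and add another of its variables, $v$, to the arm. As $v$ is live and outside $T^*$, no edge contains $v$ and two variables of $Z\cup T$. So (I) is preserved again.

\medskip\noindent\emph{Building a path.}
An \emph{exit} of an arm is an edge with one variable in the arm and all other variables live. An arm with no exit is \emph{closed}. It then stays closed, because $Y$ only grows.

Consider two arms that are not closed, and let $A_1,A_2$ be the sets of live variables in their exits. Grow balls around $A_1$ and $A_2$ along live edges. For a ball $A$, let $A^+$ be the union of the live edges that meet $A$. If $|A^+|\le r$, then $d|A|/k\le a|A^+|$, so $|A^+|\ge2|A|$. Thus both balls have size more than $r$ after at most $\log n+1$ steps each.

From then on, while the balls are disjoint, consider the smaller ball $A$. If $|A^+\setminus A|\le|A|/(4h)$, output $A,A^+,Y$ and stop. These sets satisfy the lemma. Otherwise replace $A$ by $A^+$. The number of replacements is at most
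\[ \frac{2\ln(n/r)}{\ln(1+1/(4h))}\le8h^2. \]

If the balls meet, a shortest path from $A_1$ to $A_2$ along live edges has at most $L$ variables. Add it to $Z$. Its links are its own edges and one exit at each end. By minimality, each of these links meets the new set $Z$ only in its two ends. An edge contained in the new set $Z$ cannot have exactly one variable on the path, because that variable would have been in $\bar Z$. So (I) is preserved.

\medskip\noindent\emph{The procedure.}
At any time, each clause of $\varphi$ has at most one \emph{active} junction, and each of its literals is assigned to a different arm of that junction. A \emph{demand} is a pair of occurrences of the same variable of $\varphi$. Each clause takes part in at most six demands. Repeat the following steps.
\begin{enumerate}
\item If some clause has no active junction, build one for it.
\item Otherwise, take a demand whose two arms have not been joined by a path. If one of them is closed, abandon its junction, the arms of that junction, and the paths that end at them. If neither is closed, build a path between them.
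\end{enumerate}

Suppose that $j$ junctions have been built. Charge each path to the younger of its two junctions. A junction is charged at most once per demand, since a replacement of the other junction is younger than it. Hence there are at most $6j$ paths, and $|Z|\le9Lj$.

Suppose that $q$ of the arms ever built are closed. Every edge that meets a closed arm has two variables in $Y$. By~\eqref{eq:Y},
\[ \frac{2dLq}k\le e_2(Y)\le2ka^2|Z|\le18ka^2Lj, \]
so $q\le j/2$. Every abandoned junction has a closed arm. Therefore, whenever step~1 is about to be performed, $j\le t-1+j/2$. By induction, fewer than $2t$ junctions are ever built. This gives $|Z|\le18Lt$ throughout, and shows that the procedure ends in polynomial time.

If it ends without a separator, let $X_x$ be the union of the active arms of the occurrences of $x$ and the paths between them. Invariant (I) gives the three conditions of Definition~\ref{def:draw}.
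\end{proof}

\subsection{Bounding the loss from separators}

\begin{lemma}\label{lem:draw}
If $J$ has more than $(4d+6a)n$ edges, then a drawing of $\varphi$ in $J$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
We maintain a family of sets of variables, called \emph{parts}, which may overlap. Initially there is one part, containing all variables. We \emph{trim} each part $K$ by repeatedly deleting variables of degree less than $2d$ in $J[K]$. We then apply Lemma~\ref{lem:attempt} to any nonempty part. A drawing in $J[K]$ is a drawing in $J$. If we get $A,A^+,Y$ instead, we \emph{split} $K$ into the \emph{light} part $A^+\cup Y$ and the \emph{heavy} part $K\setminus A$, and repeat. We must show that there are few splits, and that some part is always nonempty.

Think of each part as holding a token for each of its variables. In a split, the tokens of $A$ move to the light part, and the other tokens stay in the heavy part. New tokens are created for $(A^+\setminus A)\cup Y$ in the light part. There are at most $|A|/(2h)$ of them.

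Both new parts have more than $r$ variables, and the light one has at most $\frac23|K|$. So every branch of the tree of splits passes through at most $\log_{3/2}(n/r)\le h$ light parts. In particular, a token moves at most $h$ times. Fix any moment, and let $N$ be the number of tokens created so far, including the initial ones. Then $N\le n+hN/(2h)$, so $N\le2n$. Distinct leaves of the tree started with disjoint sets of more than $r$ tokens. Hence there have been at most $N/r$ splits.

An edge is \emph{lost} when it ceases to be contained in any part. Trimming loses at most $2dN\le4dn$ edges. An edge lost in a split has one variable in $A$ and another in $Y$.

For a split $\sigma$, let $R_\sigma$ be the set of variables whose tokens made their last move at $\sigma$. Let $Y^*_\sigma$ be the union of the sets $Y$ of $\sigma$ and of the earlier splits from whose light part $\sigma$ descends. There are at most $h$ of these sets, so $|Y^*_\sigma|\le r/4$. Given an edge lost in a split, follow the token of its variable in $A$ to its last move $\sigma$. The edge has one variable in $R_\sigma$ and another in $Y^*_\sigma$.

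Cut $R_\sigma$ into at most $1+2|R_\sigma|/r$ pieces of size at most $\lceil r/2\rceil$, and apply sparsity to the union of each piece with $Y^*_\sigma$. This bounds the number of such edges by $a(r+2|R_\sigma|)$. As $\sum_\sigma|R_\sigma|\le N$, the splits lose at most $3aN\le6an$ edges in total. So some edge is never lost.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

The key is the output of Lemma~\ref{lem:pin} for $C_2=4d+6a$. Put $\varphi$ in normal form. Since $hL=O(\log n\cdot\log^2(2n/r))$, condition~\eqref{eq:t} holds if $c$ is small enough. Use Lemma~\ref{lem:draw} to draw $\varphi$ in $J=H[U]$.

In each cloud choose a spanning tree of links. Root it at the terminal of the negated occurrence if there is one, and arbitrarily otherwise. Sign $H$ as follows.
\begin{itemize}
\item The edges of $H[F_0]$ are signed as in the key.
\item For $u\in U\setminus X$, the edge $e_u$ has $u$ unnegated and all other variables negated.
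\item A tree link has the parent unnegated and all other variables negated.
\item A junction gives each terminal the polarity of its occurrence in $\varphi$, and negates all other variables.
\item Any other edge that is not contained in $X$ is positive.
\item Any other edge has two variables in the same cloud. They get opposite polarities, and the remaining polarities are arbitrary.
\end{itemize}

Given a satisfying assignment of $\varphi$, give every variable of $X_x$ the value of $x$, and set all variables outside $X$ to true. This satisfies clauses of all six types.

Conversely, an assignment that satisfies the signing is true on $F$, and hence on $U\setminus X$. Every tree link then says that the child implies the parent. Give $x$ the value of the root of $X_x$. Every junction is satisfied by one of its terminals. If this terminal is negated, it is a false root. If it is unnegated, it is true, and so is its root. In both cases the corresponding clause of $\varphi$ is satisfied. \qed

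\section{Hardness of approximation}\label{app:gap}

We prove Theorem~\ref{thm:gap}. Let $\beta=\delta/8000$ and $b=1000$. The density $\Delta$ is large in terms of $k$ and $\delta$. Other constants may depend on $k,\delta,\Delta$. If a step of the construction cannot be carried out, the algorithm outputs an arbitrary signing.

\subsection{Extracting junctions and a random graph}

We expose three disjoint families of potential edges in turn.

First, let $F_0$ be the first $\lfloor n/2\rfloor$ variables, and apply Lemma~\ref{lem:freeze} to $H[F_0]$. By the Chernoff bound and a union bound, almost surely every set of $\lfloor n/5\rfloor$ variables in $F_0$ contains more than $C_1n$ edges. So $|F|\ge n/4$.

Second, fix a set $W$ of $w=\lfloor n/(k^2\sqrt\Delta)\rfloor$ variables outside $F_0$. An edge is \emph{crowded} if it has at least three variables in $W$. A variable of $W$ is \emph{clean} if it lies in no crowded edge. In this appendix, a \emph{junction} is an edge that has three variables in $W$ (its terminals), has the rest in $F$, and is disjoint from all other crowded edges.

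The expected number of crowded edges through a variable of $W$ is at most $\binom w2\binom n{k-3}p$. For a variable outside $W$ it is at most $\binom w3\binom n{k-4}p$, and it is zero if $k=3$. Both bounds are at most $1/(2k)$ for large $n$. So in expectation there are at least $5w/6$ clean variables and at least $\frac12\binom w3\binom{|F|}{k-3}p=\Omega(n)$ junctions. Changing one crowded edge changes either count by at most $k$. By the Efron--Stein inequality, both variances are $O(n)$. Almost surely, then, there are at least $3w/4$ clean variables and $\Omega(n)$ junctions.

Third, we define a graph $G$ on $W$. Go over the pairs $\{u,v\}\subseteq W$ in a fixed order. For each pair, let $F'$ be the first $\lfloor n/8\rfloor$ unmarked variables of $F$. If some edge of $H$ consists of $u$, $v$ and $k-2$ variables of $F'$, join $u$ to $v$ in $G$. Choose one such edge as the \emph{witness} of $uv$, and mark its variables in $F$.

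Regardless of the past, every pair is joined with the same probability
\[ q=(1+o(1))\,k(k-1)8^{2-k}\Delta/n. \]
If too few unmarked variables remain, continue the analysis with independent coins of bias $q$. Then $G$ is distributed exactly as $G(w,q)$. Almost surely it has at most $n/(8k^2)$ edges, so the unmarked variables do not run out. Note that $qw$ can be made arbitrarily large by increasing $\Delta$. Note also that every variable of $F$ lies in at most one witness and at most one junction.

\subsection{Wiring the junctions}

Let $L=\lceil\kappa\log t\rceil$ for a large constant $\kappa$. Let $M$ be the largest multiple of $b$ that is at most $w/(100tL)$, and let $N=3tM$. For large $n$,
\[ M\ge\frac w{150tL}=\Omega\Big(\frac{\sqrt n}{\log n}\Big),\qquad\frac w{50}\le NL\le\frac{3w}{100}. \]
Assign $M$ distinct junctions to each clause of $\varphi$, with one terminal for each literal. There are enough junctions if $\kappa$ is large. Among the clean variables, choose $M/b$ \emph{representatives} for each variable of $\varphi$, and two sets $W_1,W_2$ of size $\lfloor w/4\rfloor$, all disjoint. These choices do not depend on $G$.

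Each occurrence $o$ of a variable $x$ in a clause gets $2M$ \emph{ports}. It has one \emph{left} port based at each of its $M$ terminals, and $b$ \emph{right} ports based at each representative of $x$. There are $N$ ports on each side, and a variable is the base of at most $5b$ ports.

\begin{claim}\label{cl:arms}
Without exposing any pair that meets $W_2$, we can give the ports disjoint \emph{arms}, each a set of $L$ variables of $W_1$, so that almost surely the following holds. For all but $\beta N$ ports, the arm together with the base is connected in $G$.
\end{claim}

\begin{proof}
To \emph{examine} a variable, expose its pairs with the unused variables of $W_1$. There are always at least $w/8$ of these. The examination succeeds if it finds at least $5b$ neighbors. No variable is examined twice, so each examination fails with conditional probability at most some $q_0$. We can make $q_0$ arbitrarily small by increasing $\Delta$.

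Treat the bases one at a time. Examine the base, and on success start each of its arms at a different neighbor. To grow an arm, examine one of its unexamined variables, and on success add two neighbors, stopping at size $L$. An arm gets stuck only if, for some $j$, at least half of its first $j$ examinations fail. So a port fails with conditional probability at most
\[ q_0+\sum_{j\ge1}2^jq_0^{j/2}\le\beta/4. \]
By Azuma's inequality, applied base by base, almost surely at most $\beta N$ ports fail. Fill their arms with arbitrary unused variables of $W_1$.
\end{proof}

Next we run the following greedy procedure. Suppose that an unjoined left port and an unjoined right port of the same occurrence have arms that are connected through a path of between $1$ and $L$ unused variables of $W_2$. Then \emph{join} the two ports by this path. Repeat while possible.

\begin{claim}\label{cl:join}
Almost surely, every run of this procedure leaves at most $52\beta N$ left ports unjoined.
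\end{claim}

\begin{proof}
Let $\ell=\lceil\beta w\rceil$. Except with probability $3^we^{-q\ell^2}=o(1)$, the following holds.
\begin{quote}
$(*)$ Any two disjoint sets of size at least $\ell$, one in $W_1\cup W_2$ and one in $W_2$, are joined by an edge of $G$.
\end{quote}
Let $R$ be the unused part of $W_2$ at the end. Since $NL\le3w/100$, we have $|R|\ge w/5$. Let $B\subseteq R$ be a largest set of size at most $2\ell$ that has at most $|B|$ neighbors in $R\setminus B$. By $(*)$, $|B|<\ell$. Put $\Lambda=R\setminus B$. Every nonempty $A\subseteq\Lambda$ with $|A|\le\ell$ has more than $|A|$ neighbors in $\Lambda\setminus A$, since otherwise it could be added to $B$.

Take a maximal matching between arms and variables of $\Lambda$ adjacent to them. At least $w/5-\ell-2N\ge\ell$ variables of $\Lambda$ are unmatched. By $(*)$, fewer than $\ell/L\le51\beta N$ arms are unmatched.

Suppose that more than $52\beta N$ left ports are unjoined. Each of the $3t$ occurrences has equally many unjoined ports on its two sides. So some occurrence has, on each side, at least $\beta N/(3t)=\beta M$ unjoined ports with matched arms. Their matched variables form two subsets of $\Lambda$ of size at least $\beta M$.

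Balls around these subsets in $G[\Lambda]$ double until their size exceeds $\ell$. As $\ell/(\beta M)\le256tL$, this takes at most $\log(tL)+9$ steps. By $(*)$, the two balls then intersect or are adjacent. This gives a path with at most $2\log(tL)+20\le L$ variables, if $\kappa$ is large. So the procedure could have continued, a contradiction.
\end{proof}

For every occurrence $o$, complete the joined pairs to a perfect matching $\mu_o$ between its left and right ports.

We can arrange that the $\mu_o$ are independent and uniformly random. Condition on everything exposed up to the end of Claim~\ref{cl:arms}. Let $G_2$ consist of the edges of $G$ between $W_2$ and $W_1\cup W_2$. These are the only edges that the greedy procedure reads. Choose independent uniform permutations $\pi_o$ of the right arms of each occurrence. As all arms have size $L$, these extend to a permutation $\pi$ of $W_1$.

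Run a deterministic version of the procedure and the completion on $\pi(G_2)$, and map the result back by $\pi^{-1}$. This is a valid run on $G_2$. The distribution of $\pi(G_2)$ does not depend on $\pi$, so the matchings computed on it are independent of $\pi$. Composing them with the $\pi_o^{-1}$ makes them independent and uniform.

\begin{claim}\label{cl:sample}
Almost surely the following holds. Take any clause of $\varphi$, and for each of its three variables take any set of at least half of its representatives. Then at least $M/20$ junctions of the clause have all three ports matched to ports based in these sets.
\end{claim}

\begin{proof}
Fix the clause and the sets. They determine three independent, uniformly random subsets of the $M$ junctions, each of a fixed size at least $M/2$. By Hoeffding's inequality for sampling without replacement, the first two share at least $M/5$ junctions, except with probability $e^{-M/200}$. Given this, all three share at least $M/20$, except with the same probability. The union bound gives $2t\cdot2^{3M/b}e^{-M/200}=o(1)$.
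\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Assume all the almost sure events above, and that $H$ has at most $2\Delta n$ edges. An assigned junction is \emph{complete} if its three left ports are joined, and none of the six ports involved failed in Claim~\ref{cl:arms}. At most $53\beta N\le\delta tM/50$ assigned junctions are incomplete.

For each terminal $y_0$ of a complete junction, take a path $y_0,y_1,\dots,y_j$ in $G$ to the matched representative $y_j$, through the two arms and the path that joins them. Call it a \emph{wire}. Wires share no edges, and meet only at representatives. Sign $H$ as follows.
\begin{itemize}
\item The edges of $H[F_0]$ are signed as in Lemma~\ref{lem:freeze}.
\item A complete junction has its terminals unnegated and its variables in $F$ negated.
\item The witness of a step $y_iy_{i+1}$ of a wire has $y_i$ and its variables in $F$ negated. The variable $y_{i+1}$ is unnegated, except that in the last step it has the polarity of the occurrence.
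\item All other edges are positive.
\end{itemize}

Suppose that $\varphi$ has a satisfying assignment. Give every representative the value of its variable. Give all other variables of a wire the truth value of its literal. Set everything else to true. Clauses of the first three types are satisfied. An edge of the last type that is not crowded has a variable outside $W$, which is true. If it is crowded, its variables in $W$ are neither clean nor terminals of complete junctions, so they are true. Thus $\psi$ is satisfiable.

Now suppose that $\unsat(\varphi)\ge\delta$, and consider an assignment that violates $v$ clauses of $\psi$. Give each variable of $\varphi$ the majority value of its representatives, breaking ties arbitrarily. This violates at least $\delta t$ clauses of $\varphi$. By Claim~\ref{cl:sample}, there are at least
\[ \frac{\delta tM}{20}-\frac{\delta tM}{50}\ge\frac{\delta tM}{40} \]
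complete junctions whose three representatives all falsify their literals.

For each such junction, consider the junction itself and the witnesses along its three wires. One of these edges is violated or contains a false variable of $F$. Otherwise, a true terminal would propagate along its wire and make the literal true at the representative.

By Lemma~\ref{lem:freeze}, at most $v$ variables of $F$ are false. Each of them accounts for at most two junctions, and each violated edge accounts for at most one. Therefore
\[ 3v\ge\frac{\delta tM}{40}\ge\frac{\delta w}{6000L}=\Omega\Big(\frac n{\log t}\Big). \]
Since $H$ has at most $2\Delta n$ edges, $\unsat(\psi)\ge c/\log t$. \qed

\end{document}
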